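\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Dimension of moduli spaces of framed\\ perverse instantons on $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
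\maketitle

\begin{abstract}
We prove that the moduli space of stable framed perverse instantons of rank $r$
and charge $c\ge 1200(r+1)$ on $\PP^3$ has dimension exactly
$c^2+2rc+\lfloor r^2/4\rfloor+3$, and we find its components of this dimension.
For $r\ge c+2$ it is an integral local complete intersection of dimension $4rc$.
We also determine all ranks and charges for which the Frenkel--Jardim
conjecture holds.
\end{abstract}

\section*{Introduction}

A framed instanton is a torsion free sheaf $E$ on $\PP^3$ with
$H^1(E(-2))=H^2(E(-2))=0$, together with a trivialization along a fixed line.
Frenkel and Jardim \cite{FJ} described framed instantons of rank $r$ and charge
$c=c_2(E)$ by ADHM data. They conjectured that their moduli space $\M^f(r,c)$ is
smooth and irreducible; its expected dimension is $4rc$. Hauzer and Langer
\cite{HL} realized it as an open subset of a fine moduli scheme $\M(r,c)$ of
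stable framed perverse instantons. They proved that $\M^f(r,c)$ is singular or
reducible when $c<r<3c/2$, and that the locally free locus $\M^{lf}(r,c)$ is
smooth when $r\le3$ and $c\le2$.

Later work concentrated on rank $2$. Jardim, Markushevich and Tikhomirov
\cite{JMT1} constructed components of excess dimension from complete
intersection curves. Jardim, Maican and Tikhomirov \cite{JMT2} found all
components for $c\le4$. For large $c$ such constructions bound the dimension
only from below.

Our main result (Theorem \ref{main}) computes the dimension in every rank, as
soon as the charge exceeds a linear function of the rank. For $c\ge1200(r+1)$ we
show that
$$\dim\M(r,c)=c^2+2rc+\left\lfloor\frac{r^2}{4}\right\rfloor+3 .$$
The same formula holds for $\M^f(r,c)$ if $r\ge3$ and for $\M^{lf}(r,c)$ if
$r\ge4$. In the same range $\dim\M^f(2,c)=c^2+4c+3$, and the moduli space of
perverse instantons of rank $0$ has dimension $c^2+4$.

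The largest components come from plane curves. For sheaves of rank $2$ they
appear in \cite{JMT1}, and in rank $0$ they go back to Le Potier \cite{LP}. The
real content of the theorem is the upper bound. It has to cover all components,
including those whose general member is locally free or is singular along a
non-reduced curve. We obtain it without classifying components, by showing that
any sufficiently large family of ADHM data is planar up to matrices of small
rank.

At the other end of the range, for $r\ge c+2$, we prove that $\M(r,c)$ is an
integral local complete intersection of dimension $4rc$ (Theorem
\ref{high}). Finally, for each $r\ge2$ the Frenkel--Jardim conjecture holds if
and only if $c\le2$ (Theorem \ref{smooth}). So for $c+2\le r<3c/2$ the
alternative of \cite{HL} is decided: the moduli space is singular but
irreducible. For $r\ge4$ and $c\ge3$ our singular points are locally free. This
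contradicts, in these ranks, the smoothness statement of Jardim and Verbitsky
\cite{JV}.

We do not determine the dimension when $c/1200-1<r<c+2$; see Remarks
\ref{middle} and \ref{conj}. The constant $1200$ has not been optimized.

\medskip

Section 1 fixes notation and contains three elementary dimension counts. In
Section 2 we attach to an ADHM datum a tensor, called its net, and we describe
planar data. Section 3 contains the proof of the dimension formula. Section 4
deals with high rank and Section 5 with smoothness.

\section{Preliminaries}

In this section we recall the ADHM description of the moduli spaces and prove
some auxiliary estimates. The base field $k$ is algebraically closed of
characteristic different from $2$, and $c\ge1$.

\subsection{ADHM data}

Let $V$ and $W$ be vector spaces of dimensions $c$ and $r$. Let $T$ have a basis
$e_0,\dots,e_3$ with dual basis $x_0,\dots,x_3$, and set
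$U=\langle x_0,x_1\rangle$. An \emph{ADHM datum} consists of pencils
$$B_1=X_0x_0+X_1x_1,\quad B_2=Y_0x_0+Y_1x_1,\quad
i=i_0x_0+i_1x_1,\quad j=j_0x_0+j_1x_1,$$
where $X_a,Y_a\in\End V$, $i_a:W\to V$ and $j_a:V\to W$, such that
$\tilde\mu:=[B_1,B_2]+ij$ vanishes. Explicitly,
\begin{gather}
[X_0,Y_0]+i_0j_0=0,\qquad [X_1,Y_1]+i_1j_1=0,\label{pure}\\
[X_0,Y_1]+[X_1,Y_0]+i_0j_1+i_1j_0=0.\label{mixed}
\end{gather}
Let $D(r,c)$ be the scheme of solutions. We also regard $i$ as a map
$W\to V\otimes U=V^2$ and $j$ as a map $V^2\to W$; this is the meaning of
$\rk i$ and $\im i$. The equations say that $\beta\alpha=0$, where
$$\alpha=\sum\alpha_\nu x_\nu=\begin{pmatrix}B_1+x_2\\B_2+x_3\\j\end{pmatrix},
\qquad
\beta=\sum\beta_\nu x_\nu=\begin{pmatrix}-B_2-x_3&B_1+x_2&i\end{pmatrix}.$$

A datum is \emph{stable} if $\im i_0+\im i_1$ generates $V$ under
$X_0,X_1,Y_0,Y_1$. It is \emph{FJ-stable} if $\im i(p)$ generates $V$ under
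$B_1(p),B_2(p)$ for every $p\in\PP^1$; equivalently, $\beta$ is surjective at
each point of $\PP^3$. It is \emph{FJ-regular} if both it and its transpose are
FJ-stable.

By \cite{FJ} and \cite[Section 4]{HL}, the open subschemes of stable, FJ-stable
and FJ-regular data are principal $\GL(V)$-bundles over $\M(r,c)$, $\M^f(r,c)$
and $\M^{lf}(r,c)$, respectively. There are no FJ-stable data with $r\le1$
\cite[Proposition 15]{FJ}. In rank $0$ one takes the affine quotient
$\M_0(0,c)=D(0,c)/\GL(V)$. Its points are the isomorphism classes of semisimple
solutions $(X_0,X_1,Y_0,Y_1)$ \cite[Section 5]{HL}.

\subsection{Some dimension counts}

The first two lemmas are standard in the study of commuting varieties and moment
maps (cf. \cite{CB}).

\begin{Lemma}\label{linear}
Let $\varphi:F\to G$ be a map of vector bundles on a smooth irreducible variety
$S$. Let $K\subset F$ and $K'\subset G^*$ be the subschemes of the total spaces
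on which $\varphi$ and $\varphi^*$ vanish. Then $\dim K=\dim K'+\rk F-\rk G$.

If the complement of the zero section in $K'$ has dimension less than $\dim S$,
then $K$ is an integral local complete intersection of dimension
$\dim S+\rk F-\rk G$.
\end{Lemma}

\begin{proof}
The first assertion follows by stratifying $S$ by the rank of $\varphi$. Every
component of $K$ has dimension at least $\dim S+\rk F-\rk G$. Under the
additional assumption, the part of $K$ over which $\varphi$ is not surjective
has smaller dimension. The rest is a vector bundle over an open subset of $S$.
So $K$ is an irreducible, generically reduced local complete intersection, and
hence it is integral.
\end{proof}

\begin{Lemma}\label{comm}
\begin{enumerate}
\item Let $V_0\subset V$ have dimension $v$. The pairs $(\xi,X)\in(\End V)^2$
with $[\xi,X]=0$, $\xi V_0=0$ and $\rk\xi=m$ form a set of dimension at most
$c^2+m(1-v)$.
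\item Let $C(s)$ be the set of solutions $(X,Y,i_0,j_0)$ of $[X,Y]+i_0j_0=0$
with $\dim W=s$. Then $\dim C(s)\le c^2+(2s+1)c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Conjugacy classes of rank $m$ depend on at most $m$ parameters, and the commuting
pairs with $\xi$ in a given class have dimension $c^2$. If we let $V_0$ vary, the
condition $V_0\subset\ker\xi$ has codimension $mv$ in the Grassmannian. This
proves the first part.

For the second, apply Lemma \ref{linear} to the map
$(Y,j_0)\mapsto[X,Y]+i_0j_0$ over the space of pairs $(X,i_0)$. On $K'$ we have
$[\xi,X]=0$, so $\dim K'\le c^2+c+sc$. Moreover, $\rk F-\rk G=sc$.
\end{proof}

\begin{Lemma}\label{cyclic}
Let $a\ge2$. For general pencils $X\in\End V\otimes U$ and
$\iota\in\Hom(k^a,V)\otimes U$, the space $\im\iota(p)$ generates $V$ under
$X(p)$ for all $p\in\PP^1$. The same holds for a general pencil $X$ of symmetric
matrices.
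\end{Lemma}

\begin{proof}
Failure at $p$ means that $wX(p)=\lambda w$ and $w\iota(p)=0$ for some
$0\ne w\in V^*$ and $\lambda\in k$. In both cases these are $c+a$ independent
conditions, whereas $(p,[w],\lambda)$ has $c+1$ parameters.
\end{proof}

\section{Nets and planar ADHM data}

In this section we separate the part of an ADHM datum that does not depend on
$W$. This is a non-symmetric version of the nets of quadrics of Barth and Tyurin
(see \cite{Ty}).

\subsection{Nets}

Set $\Theta=\bigwedge^2T$. The wedge product is a non-degenerate symmetric form
on $\Theta$. Its maximal isotropic subspaces are $e\wedge T$ for $0\ne e\in T$,
and $\bigwedge^2P$ for $P\subset T$ of dimension $3$.

\begin{Definition}
A \emph{net} is a linear map $A:\Theta\to\End V$. We write
$A_{\mu\nu}=A(e_\mu\wedge e_\nu)$, and we denote by
$\hat A:V\otimes T\to V\otimes T^*$ the block matrix $(A_{\mu\nu})$. A net is
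\emph{normalized} if $A_{23}=1$. It is \emph{planar} if it vanishes on some
$\bigwedge^2P$ with $\dim P=3$.
\end{Definition}

An ADHM datum has the normalized net $A_{\mu\nu}=\beta_\mu\alpha_\nu$, for which
\begin{equation}\label{net}
A_{a2}=-Y_a,\quad A_{a3}=X_a\quad(a=0,1),\qquad A_{01}=X_0Y_1-Y_0X_1+i_0j_1 .
\end{equation}
For any normalized net, the block of $\hat A$ with indices $2,3$ is invertible.
Let $n(A):V^2\to V^2$ be its Schur complement, and set
$$N_s=\{A\text{ normalized}:\rk n(A)=s\}
     =\{A\text{ normalized}:\rk\hat A=2c+s\}.$$

\begin{Lemma}\label{fibre}
The ADHM data with a given net $A\in N_s$ correspond to the factorizations of
$n(A)$ as $V^2\xrightarrow{j}W\xrightarrow{i}V^2$. They exist if and only if
$s\le r$, and they form a set of dimension at most $2c(r-s)+(r+s)^2/4$.
\end{Lemma}

\begin{proof}
The net determines $B_1$ and $B_2$. For arbitrary $i,j$ the matrix
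$(\beta_\mu\alpha_\nu)$ agrees with $\hat A$ outside the block with indices
$0,1$. For $i=j=0$ it has rank $2c$, so in general its Schur complement is
$(i_aj_b)$. Hence it equals $\hat A$ exactly when $(i_aj_b)=n(A)$, and in that
case $\beta\alpha=0$.

Let $\rk i=s+a$. We choose in turn $\im i\supset\im n(A)$, then $i$, then $j$.
The number of parameters is
\begin{equation}\label{count}
a(2c-s-a)+r(s+a)+2c(r-s-a)=2c(r-s)+rs+a(r-s-a).
\end{equation}
It remains to note that $rs+a(r-s-a)\le(r+s)^2/4$.
\end{proof}

\subsection{Planar data}

If a normalized net vanishes on $\bigwedge^2P$, then $\rk\hat A\le2c$, so it lies
in $N_0$. For $0\le a\le\min(r,2c)$ let $D_a\subset D(r,c)$ be the set of data
with planar net and $\rk i=a$.

\begin{Proposition}\label{planar}
Let $c\ge2$. Then $D_a$ is irreducible of dimension $2c^2+2rc+a(r-a)+3$. Its
general point is stable if $a\ge1$, FJ-stable if $a\ge2$, and FJ-regular if
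$2\le a\le r-2$. The set $D_0$ has no stable points and $D_1$ has no FJ-stable
points.
\end{Proposition}

\begin{proof}
The space $P$ can be any hyperplane not containing $\langle e_2,e_3\rangle$. The
normalized nets vanishing on $\bigwedge^2P$ form an affine space of dimension
$2c^2$, and a general one has kernel exactly $\bigwedge^2P$. So planar normalized
nets form an irreducible set of dimension $2c^2+3$. Now the first assertion
follows from (\ref{count}) with $s=0$.

Take $B_2=0$ and $W=k^a\oplus k^{r-a}$. Let $B_1$ be general, let $i$ be general
and zero on $k^{r-a}$, and let $j$ be general with values in $k^{r-a}$. This is a
point of $D_a$. It is stable for $a\ge1$, and Lemma \ref{cyclic} gives
FJ-stability and FJ-regularity in the stated cases.

For a planar datum, (\ref{net}) shows that some non-trivial linear combination of
$B_1$ and $B_2$ is a scalar pencil. So we may assume that $B_2$ is scalar. If
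$a=1$ and $\iota$ spans $\im i$, then
$\det(\iota,B_1\iota,\dots,B_1^{c-1}\iota)$ is a binary form of positive degree.
FJ-stability fails at its zeros.
\end{proof}

For $a\ge2$ a general point of $D_a$ corresponds to an extension
$$0\to\O_{\PP^3}^{r-a}\to E\to\ker(\O_{\PP^3}^a\to L)\to0,$$
where $L$ is a line bundle on a plane curve of degree $c$.

\section{Dimension of the moduli spaces}

In this section we show that for large $c$ the sets $D_a$ account for the
dimension of the moduli space.

\begin{Theorem}\label{main}
Let $c\ge1200(r+1)$ and set $d=c^2+2rc+\lfloor r^2/4\rfloor+3$.
\begin{enumerate}
\item If $r\ge1$ then $\dim\M(r,c)=d$. The components of dimension $d$ are the
closures of the images of the stable loci of $D_a$, for non-zero
$a\in\{\lfloor r/2\rfloor,\lceil r/2\rceil\}$.
\item $\dim\M^f(r,c)=d$ if $r\ge3$, and $\dim\M^{lf}(r,c)=d$ if $r\ge4$.
\item If $r=2$ then $\dim\M^f(2,c)=c^2+4c+3$.
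\item If $r=0$ then $\dim\M_0(0,c)=c^2+4$.
\end{enumerate}
\end{Theorem}

We will deduce the theorem from the following estimate.

\begin{Proposition}\label{key}
If $c\ge1200(s+1)$, then the non-planar nets in $N_s$ form a set of dimension at
most
$$2c^2+2sc+3-\max(s,1)\,\frac c{24}.$$
\end{Proposition}

\subsection{An operator attached to a net}

Let $(\theta_m)$ and $(\theta^m)$ be dual bases of $\Theta$. For a net $A$ we
define
$$\Delta_A:\End V\to\End V,\qquad
\Delta_A(h)=\sum_{m=1}^6A(\theta_m)\,h\,A(\theta^m).$$
This does not depend on the bases. The operator is known from the theory of
tensor products of instantons \cite{CGT}, and it is closely related to the form
on orbit directions considered in \cite[Section 7]{HL}. We are interested in its
rank.

\begin{Lemma}\label{large}
The nets $A\in N_s$ with $\rk\Delta_A\ge\delta$ form a set of dimension at most
$2c^2+(4s+2)c-\delta$.
\end{Lemma}

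\begin{proof}
By Lemma \ref{fibre} it suffices to bound the preimage $Q\subset D(s,c)$ of this
set. Write a datum as $(y_0,y_1)$ with $y_a=(X_a,Y_a,i_a,j_a)\in C(s)$, and
consider
$$\GL(V)\times Q\to C(s)\times C(s),\qquad (g,y_0,y_1)\mapsto(y_0,g^{-1}y_1).$$
The fibre through a point $(g_0,y_0,y_1)$ embeds into the scheme of those $g$ for
which $(y_0,gy_1)$ satisfies (\ref{mixed}), with the given point going to $g=1$.
The tangent space to this scheme at $1$ is the kernel of
$$h\mapsto[X_0,[h,Y_1]]+[[h,X_1],Y_0]+hi_1j_0-i_0j_1h.$$
By (\ref{mixed}) and (\ref{net}), this expression equals
$$X_0hY_1+Y_1hX_0-Y_0hX_1-X_1hY_0-A_{01}h-hA_{01}=-\Delta_A(h).$$
So all fibres have dimension at most $c^2-\delta$. Thus
$\dim Q\le2\dim C(s)-\delta$, and we conclude by Lemma \ref{comm}.
\end{proof}

\begin{Lemma}\label{structure}
Every net $A$ has at least one of the following properties:
\begin{enumerate}
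\item[(a)] $\rk\Delta_A>c^2/576$;
\item[(b)] there are four linearly independent $\theta\in\Theta$ with
$\rk A(\theta)\le c/8$;
\item[(c)] there is a maximal isotropic $\Psi\subset\Theta$ such that
$A(\Psi)V:=\sum_{\theta\in\Psi}\im A(\theta)$ has dimension at most $c/12$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume that (a) and (b) fail. Let $\Psi$ be the span of all $\theta$ with
$\rk A(\theta)\le c/8$, so $\dim\Psi\le3$.

We choose vectors $v_1,v_2,\ldots\in V$ inductively. Given $v_1,\dots,v_t$ with
$t\ge0$, set
$$F_t=A(\Theta)v_1+\dots+A(\Theta)v_t,\qquad
\Theta_t(v)=\{\theta\in\Theta:A(\theta)v\in F_t\}.$$
If some $v$ satisfies $\Theta_t(v)^\perp\not\subset\Psi$, we put $v_{t+1}=v$.
Otherwise we stop.

Suppose that $v=v_{t+1}$ has been chosen. Take a basis of $\Theta$ such that
$\theta_{q+1},\dots,\theta_6$ span $\Theta_t(v)$. Then $\theta^1,\dots,\theta^q$
span $\Theta_t(v)^\perp$, and $A(\theta_1)v,\dots,A(\theta_q)v$ are independent
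modulo $F_t$. For $w\in V^*$ we have
$$\Delta_A(v\otimes w)=\sum_mA(\theta_m)v\otimes wA(\theta^m)
\in F_{t+1}\otimes V^*.$$
This element lies in $F_t\otimes V^*$ only if $wA(\theta)=0$ for all
$\theta\in\Theta_t(v)^\perp$. One such $\theta$ is not in $\Psi$, so it has
$\rk A(\theta)>c/8$. Hence the dimension of $\im\Delta_A\cap(F_t\otimes V^*)$
grows by more than $c/8$ at each step.

As (a) fails, the process stops at some $t\le c/72$. Then
$\dim F_t\le6t\le c/12$ and $\Psi^\perp\subset\Theta_t(v)$ for all $v$. In other
words, $A(\Psi^\perp)V\subset F_t$. By the definition of $\Psi$ this gives
$\Psi^\perp\subset\Psi$. Since $\dim\Psi\le3$, we get $\Psi^\perp=\Psi$, and (c)
holds.
\end{proof}

\subsection{Nets which are small on a plane}

Let $\dim P=3$ and let $A^0:\bigwedge^2P\to\End V$ be linear. Let $R(A^0)$ be the
rank of the associated map $\hat A^0:V\otimes P\to V\otimes P^*$ (Strassen's
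matrix \cite{St}). Let $\sigma$ be the codimension of the common kernel of all
$A^0(\theta)$, and let $\sigma'$ be the dimension of the sum of their images.

\begin{Lemma}\label{strassen}
We have $\sigma+\sigma'\le\frac32R(A^0)$.
\end{Lemma}

\begin{proof}
Factor $\hat A^0$ as a surjection $V\otimes P\to H$ followed by an injection
$b:H\to V\otimes P^*$. On the plane $\PP^2$ of lines in $P$ we get a complex
$$V\otimes\O(-1)\to H\otimes\O\to V\otimes\O(1).$$
The generic ranks $\rho,\rho'$ of its two maps satisfy
$\rho+\rho'\le\dim H=R(A^0)$. We show that $\sigma\le3\rho/2$. The transposed
statement is $\sigma'\le3\rho'/2$, and together they prove the lemma.

Let $\K\subset H\otimes\O$ be the saturation of the image of the first map. It
has rank $\rho$, and $\sigma\le h^0(\K(1))$. It is killed by the second map, so
$H^0(\K)=0$ by injectivity of $b$. For a line $l$ with equation $\lambda\in P^*$
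we have $\K|_l\subset H\otimes\O_l$, because $\K$ is saturated. The space
$H_l=H^0(\K|_l)\subset H$ satisfies $b(H_l)\subset V\otimes\lambda$.

Take two distinct lines $l,l'$ through a general point. Then
$H_l\cap H_{l'}=0$, and both spaces lie in the fibre of $\K$ at this point. So
one of them, say $H_l$, has dimension at most $\rho/2$. Therefore
$$\sigma\le h^0(\K(1))\le h^0(\K|_l(1))\le\dim H_l+\rho\le3\rho/2.\qedhere$$
\end{proof}

Below we use the following observation. If $Q$ is a set of normalized nets, then
the set of nets $gA$, with $g\in\GL(V)$ and $A\in Q$, has dimension
$\dim Q+c^2$.

\begin{Lemma}\label{near}
Let $Q$ be the set of $A\in N_s$ whose restriction $A^0$ to some $\bigwedge^2P$
has $R(A^0)=R$, where $R<c$. If $Q$ is non-empty then $R\ge s$ and
$$\dim Q\le2c^2+2sc+3-\frac{Rc}2+\frac{29}{16}R^2.$$
\end{Lemma}

\begin{proof}
We count the nets in $\GL(V)\cdot Q$. The choice of $P$ gives $3$ parameters. By
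Lemma \ref{strassen}, the number of parameters for $A^0$ is at most
\begin{equation}\label{A0}
\sigma(c-\sigma)+\sigma'(c-\sigma')+3\sigma\sigma'
\le(\sigma+\sigma')c+\frac{(\sigma+\sigma')^2}4\le\frac32Rc+\frac9{16}R^2.
\end{equation}

Since $R<c$ and $A_{23}$ is invertible, one of $e_2,e_3$, call it $e$, is not in
$P$. The net is determined by $A^0$ and the map $B:P\to\End V$,
$B(p)=A(p\wedge e)$. This map takes an invertible value on
$P\cap\langle e_2,e_3\rangle$. So the induced map $B':V\to V\otimes P^*$ is
injective and $B'':V\otimes P\to V$ is surjective. Since
$$\hat A=\begin{pmatrix}\hat A^0&B'\\-B''&0\end{pmatrix},$$
the number $s=\rk\hat A-2c$ is the rank of the map $\ker B''\to\coker B'$ induced
by $\hat A^0$. Hence $m:=R-s\ge0$ and
$$m\le\dim(\im B'\cap\im\hat A^0)
+\dim\bigl(\im(B'')^*\cap\im(\hat A^0)^*\bigr).$$
Thus there are subspaces $V'\subset V$ and $V''\subset V^*$, of dimensions $u'$
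and $u''$ with $u'+u''=m$, such that
$$B'(V')\subset\im\hat A^0,\qquad(B'')^*(V'')\subset\im(\hat A^0)^*.$$

Fix $A^0$, $V'$ and $V''$. The two inclusions are linear conditions on $B$. The
first is given by a subspace of $V'\otimes V^*\otimes P$ of dimension
$u'(3c-R)$. The second is given by a subspace of $V\otimes V''\otimes P$ of
dimension $u''(3c-R)$. These subspaces meet inside $V'\otimes V''\otimes P$. So,
including the choice of $V'$ and $V''$, the number of parameters for $B$ is at
most
$$u'(c-u')+u''(c-u'')+3c^2-m(3c-R)+3u'u''\le3c^2-2mc+mR+\frac{m^2}4 .$$
This is at most $3c^2-2(R-s)c+\frac54R^2$. Adding $3$ and (\ref{A0}) and
subtracting $c^2$ gives the assertion.
\end{proof}

\subsection{Proof of the dimension formula}

\begin{proof}[Proof of Proposition \ref{key}]
We bound separately the nets in each case of Lemma \ref{structure}.

In case (a) we have $c^2/576\ge\frac{25}{12}(s+1)c$. So Lemma \ref{large} gives
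dimension at most $2c^2+2sc-(s+1)c/12$.

In case (b), four points of $\PP^5$ depend on $20$ parameters, and matrices of
rank at most $c/8$ have codimension at least $(7c/8)^2$. The condition is
invariant under $A\mapsto gA$. So the normalized nets satisfying it have
dimension at most
$$20+6c^2-4(7c/8)^2-c^2=\tfrac{31}{16}c^2+20.$$

In case (c), assume first that $\Psi=e\wedge T$. Since $A_{23}$ is invertible,
$e\notin\langle e_2,e_3\rangle$. Hence for $a=0$ or $a=1$ the space $\Theta$ is
the direct sum of $\Psi$ and $\bigwedge^2\langle e_a,e_2,e_3\rangle$. So $A$ is
determined by $A|_\Psi$ and the pair $(X_a,Y_a)$, which comes from a point of
$C(s)$. The choice of $e$, of $A(\Psi)V$ and of $A|_\Psi$ gives at most
$3+4c\cdot c/12$ parameters. By Lemma \ref{comm} the total is at most
$\frac43c^2+(2s+1)c+3$.

All three bounds are smaller than the one required. It remains to consider
$\Psi=\bigwedge^2P$. Then $R=R(A|_\Psi)\le3\dim A(\Psi)V\le c/4$. For a
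non-planar net $R\ge1$, so $R\ge\max(s,1)$ by Lemma \ref{near}. The same lemma
finishes the proof, because
$$\frac{Rc}2-\frac{29}{16}R^2\ge\frac3{64}Rc\ge\frac{Rc}{24}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0\le s\le r$. By Lemma \ref{fibre} and Proposition \ref{key}, the data with
a non-planar net in $N_s$ have dimension at most
$$2c^2+2rc+3+\frac{(r+s)^2}4-\max(s,1)\frac c{24}
\le2c^2+2rc+3+\frac{r^2}4-50.$$
Here we used $(r+s)^2/4\le r^2/4+rs$ and $c/24\ge50(r+1)$. All other data lie in
the sets $D_a$. Passing to the quotient lowers dimensions by $c^2$, so parts 1--3
follow from Proposition \ref{planar}. In part 2 the maximum is attained at
$a=\lceil r/2\rceil$, and in part 3 at $a=2$.

Now let $r=0$. We have just shown that $\dim D(0,c)=2c^2+3$. A general planar
datum is simple, as two general matrices generate $\End V$. Orbits of simple data
have dimension $c^2-1$, so the simple locus of $\M_0(0,c)$ has dimension $c^2+4$.

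For any $n\ge1$, equations (\ref{pure}) and Lemma \ref{comm} give
$\dim D(0,n)\le2n^2+2n$. So simple data of charge $n$ have at most $(n+1)^2$
moduli. Direct sums of simple data of charges $c_1,\dots,c_q$ therefore have at
most $\sum(c_t+1)^2$ moduli. This sum increases when two parts are merged, and
for $q=2$ it is at most $2^2+c^2$. So the non-simple locus has dimension at most
$c^2+4$.
\end{proof}

\section{Irreducibility in high rank}

In this section we use the fact that the ADHM equations are linear in $(B_2,j)$.
Let $S$ be the space of pairs $(B_1,i)$, of dimension $2c^2+2rc$. Over $S$ we
have the linear map
$$\varphi:(B_2,j)\mapsto[B_1,B_2]+ij\in\End V\otimes S^2U.$$
Under the trace pairing, $\ker\varphi^*$ consists of the triples
$\xi=(\xi_0,\xi_1,\xi_2)\in(\End V)^3$ such that
\begin{gather}
[\xi_0,X_0]+[\xi_1,X_1]=0,\qquad[\xi_1,X_0]+[\xi_2,X_1]=0,\label{E}\\
\xi_0v_0+\xi_1v_1=0,\qquad\xi_1v_0+\xi_2v_1=0
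\qquad\text{for all }(v_0,v_1)\in I,\label{I}
\end{gather}
where $I=\im i\subset V^2$.

\begin{Theorem}\label{high}
If $r\ge c+2$ then $\M(r,c)$ is an integral local complete intersection of
dimension $4rc$.
\end{Theorem}

\begin{proof}
For a subspace $I\subset V^2$, let $Z_I$ be the set of solutions $(X_0,X_1,\xi)$
of (\ref{E}) and (\ref{I}) with $\xi\ne0$. Stratify the space of pencils $i$ by
the generic rank $c-b$ of $i(p)$ and by $v=\rk i-(c-b)$. By Lemma \ref{linear} it
suffices to prove that $\dim Z_{\im i}-2c^2$ is always less than the codimension
of the stratum of $i$.

After a change of $x_0,x_1$ we may assume that $V_0=\im i_0$ has dimension $c-b$.
Then $V_1=i_1(\ker i_0)$ has dimension $v$. The equations are preserved by the
action
$$(X_0,X_1,\xi_0,\xi_1,\xi_2,i_0,i_1)\mapsto
(X_0,tX_1,t^2\xi_0,t\xi_1,\xi_2,i_0,ti_1),$$
under which $I=\im i$ tends to $I_0=V_0\oplus V_1$ as $t\to0$. Every component of
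$Z_I$ contains a point with $X_0=X_1=0$, and such a point has a limit once $\xi$
is taken up to a scalar. So semicontinuity of fibre dimension gives
$\dim Z_I\le\dim Z_{I_0}$. For $I_0$, condition (\ref{I}) reads
$$\xi_0V_0=\xi_1V_0=\xi_1V_1=\xi_2V_1=0.$$

Assume first that $b=0$. Then $\xi_0=\xi_1=0$, $\xi_2\ne0$ and $[\xi_2,X_1]=0$.
By Lemma \ref{comm},
$$\dim Z_{I_0}-2c^2\le\max_{1\le m\le c-v}m(1-v).$$
For $v\ge2$ this is negative. For $v=1$ the set is empty if $c=1$. Otherwise the
bound is $0$, and the stratum has codimension $(r-c-1)(c-1)>0$. For $v=0$ the
bound is $c$, and the stratum has codimension $(r-c)c\ge2c$.

Now let $b\ge1$. There are at most $bc$ parameters for $\xi_1$. For fixed $\xi_1$
the top degree parts of equations (\ref{E}) are $[\xi_0,X_0]$ and $[\xi_2,X_1]$.
Replacing equations by their top degree parts cannot decrease the dimension of
the zero set. So Lemma \ref{comm} gives
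\begin{equation}\label{Z}
\dim Z_{I_0}-2c^2\le(b+2)c,\qquad\text{and}\qquad
\dim Z_{I_0}-2c^2\le bc\quad\text{if }V_0,V_1\ne0.
\end{equation}
If $v=0$ then $\rk i=c-b$, and the stratum has codimension
$(r-c+b)(c+b)>(b+2)c$.

If $v\ge1$ then $V_0,V_1\ne0$. The image of $i:W\otimes\O\to V\otimes\O(1)$ on
$\PP^1$ is isomorphic to $\O^a\oplus\O(1)^{a'}$ with $a+a'=c-b$. Counting the
surjection and the injection modulo automorphisms of this bundle, we see that
such pencils depend on at most
\begin{equation}\label{pencil}
r(a+2a')+c(2a+a')-(a+a')^2
\end{equation}
parameters. As $r\ge c$, this is largest for $a=0$. So the stratum has
codimension at least $b(2r-c+b)>bc$.
\end{proof}

\begin{Remark}\label{middle}
For $1\le r\le c$ the same proof gives $\dim\M(r,c)\le c^2+3rc+2c$. Indeed,
(\ref{pencil}) is then largest for $a'=0$, so the stratum has codimension at
least $(r-c+b)c$. The first bound in (\ref{Z}) holds also for $b=0$, and it
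remains to apply the first part of Lemma \ref{linear}.
\end{Remark}

\section{Smoothness and the Frenkel--Jardim conjecture}

In this section we find the exact range in which the moduli space of framed
instantons is smooth. This completes the results of
\cite[Subsections 6.3 and 8.2]{HL} for $\M^f(r,c)$.

\begin{Theorem}\label{smooth}
Let $r\ge2$. If $c\le2$ then $\M^f(r,c)$ is smooth and irreducible of dimension
$4rc$. If $c\ge3$ then $\M^f(r,c)$ is singular, and for $r\ge4$ so is
$\M^{lf}(r,c)$.
\end{Theorem}

The dual of the cokernel of $d\tilde\mu$ consists of those $\xi$ which satisfy
(\ref{E}), the same equations with $Y_a$ in place of $X_a$, condition (\ref{I}),
and
\begin{equation}\label{J}
j_0\xi_0+j_1\xi_1=j_0\xi_1+j_1\xi_2=0.
\end{equation}

\subsection{Charge at most two}

Take an FJ-stable datum with $c\le2$. Replacing $W$ by $W/\ker i$ gives another
FJ-stable datum, so $\rk i\ge2$. Let $M=\coker\beta$, a graded
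$k[x_0,\dots,x_3]$-module with $M_0=V$. Eliminating $x_2$ and $x_3$ and using
$[B_1,B_2]=-ij$, we get
$$M_1=(V\otimes U)/I,\qquad M_2=(V\otimes S^2U)/(UI+B_1I+B_2I).$$
Regard a solution $\xi$ of the above equations as a map $V\otimes S^2U\to V$. It
kills $UI$ by (\ref{I}). It then kills $B_1I$ and $B_2I$ by (\ref{E}) and its
analogue. So $d\tilde\mu$ is surjective if $M_2=0$.

A non-zero element of $M_2^*$ is a symmetric $V^*$-valued form on $T^*$. Its
contractions span a subspace of $M_1^*\subset V^*\otimes T$ of some dimension
$q$, where $1\le q\le\dim M_1\le2$. By symmetry this subspace lies in
$V^*\otimes T'$ for some $T'\subset T$ of dimension $q$. A pencil of $2\times2$
matrices has a singular member, so $M_1^*$ contains a non-zero tensor
$w\otimes e$. Then $w\beta(e)=0$, which contradicts FJ-stability. Thus
$\M^f(r,c)$ is smooth of pure dimension $4rc$.

Let $S'\subset S$ be the open set of pairs such that $(B_1,0,i,0)$ is FJ-stable.
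At such a datum $d\tilde\mu$ has the same image as $\varphi$. So $\varphi$ is
surjective over $S'$, and the data lying over $S'$ form an irreducible open set.
We check that it meets every component of the FJ-stable locus. For $c=1$ this is
clear, so let $c=2$.

Suppose that there are only finitely many pairs $(p,[w])$ with $wi(p)=0$. For
each of them $w$ is not a common eigenvector of $B_1(p)$ and $B_2(p)$. The
connected group $\SL_2$ acts on ADHM data by linear combinations of $B_1$ and
$B_2$, and its general element moves our datum to one lying over $S'$.

Otherwise, as $\dim I\ge2$ and $i(p)\ne0$ for all $p$, we have $I=v\otimes U$ for
some $v\in V$. Such $i$ depend on $2r+1$ parameters. Let $w\ne0$ annihilate $v$.
By FJ-stability the linear forms $wB_1v$ and $wB_2v$ are independent. Hence, in a
basis starting with $v$, the equation $w[B_1,B_2]=0$ imposes six independent
affine linear conditions on the first rows of $B_1$ and $B_2$. The remaining ADHM
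equations impose six independent conditions on $j$. So these data have dimension
at most
$$(2r+1)+(16-6)+(4r-6)=6r+5<8r+4,$$
and they do not fill a component. This proves irreducibility.

\subsection{Charge at least three}

Write $V=k^3\oplus k^{c-3}$ and set
$$B_1=X\oplus\diag(l_4,\dots,l_c),\qquad B_2=0\oplus\diag(m_4,\dots,m_c),$$
where $X$ is a pencil of $3\times3$ matrices and $l_t,m_t\in U$. For a pencil
$\iota\in\Hom(k^2,V)\otimes U$ put $i=(\iota,0)$. If $r\le3$ we put $j=0$. If
$r\ge4$ we write $W=k^2\oplus k^2\oplus k^{r-4}$ and let $j$ be the transpose of
$\iota$, with values in the second summand. This is an irreducible family of ADHM
data.

Let $X$ be general, or general among symmetric pencils, and let the other
parameters be general. At each $p$ the joint spectra of different blocks are
disjoint. So by Lemma \ref{cyclic} the datum is FJ-stable, and for $r\ge4$ it is
FJ-regular. At a smooth point of $D(r,c)$ the rank of $d\tilde\mu$ is locally
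constant on $D(r,c)$. Hence the next lemma finishes the proof of Theorem
\ref{smooth}.

\begin{Lemma}\label{jump}
The map $d\tilde\mu$ is surjective at a general member of this family. It is not
surjective when $X$ is symmetric.
\end{Lemma}

\begin{proof}
Let $X$ be symmetric. Consider triples $\xi$ of symmetric matrices supported on
the first block; they form a space of dimension $18$. The left hand sides of
(\ref{E}) are skew-symmetric, so these equations give at most $6$ conditions.
Condition (\ref{I}) says that a symmetric $6\times6$ matrix kills two vectors,
which gives at most $11$ conditions. Equation (\ref{J}) is either empty or the
transpose of (\ref{I}), and $\xi$ commutes with $B_2$. So there is a non-zero
solution.

Now take a general member. Off-diagonal variations of $B_1$ and $B_2$ map onto
the off-diagonal blocks of $\End V\otimes S^2U$. Indeed, $l_t-l_u$ and $m_t-m_u$
are independent for $t\ne u$, and $X-l_t$ is invertible at the zero of $m_t$.
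Variations of $j$ give the diagonal blocks of size $1$. So it suffices to show
that $\varphi$ is surjective for $c=3$, $r=2$ and general $(X,\iota)$. Its source
and target have dimensions $30$ and $27$.

Let $L$ and $L'$ be the cokernels of $X+x_2:\O_{\PP^2}^3\to\O_{\PP^2}(1)^3$ and of
its transpose. They are line bundles of degree $6$ on a smooth cubic $\Gamma$,
with $L\otimes L'=\O_\Gamma(4)$, $H^0(L)=V\otimes U$ and $H^0(L')=V^*\otimes U$.
Every non-trivial line bundle of degree $0$ on $\Gamma$ occurs as $L(-2)$
\cite[Section 3]{Be}. So $L\not\simeq L'$ for general $X$.

Let $(Y,j)\in\ker\varphi$. Then $\iota$ gives sections $s_1,s_2$ of $L$ without
common zeros, and $j$ gives sections $t_1,t_2$ of $L'$. The natural map
$V\otimes V^*\otimes S^2U\to H^0(L\otimes L')$ kills $[X,Y]=[X+x_2,Y]$. Hence
$s_1t_1+s_2t_2=0$. As $H^0(L'\otimes L^{-1})=0$, we get $j=0$. So $Y$ commutes
with $X$ and induces a map $L\to L(1)$. If this map vanishes then $Y=(X+x_2)g$
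for a constant matrix $g$, which forces $Y=0$. Therefore
$\dim\ker\varphi\le h^0(\O_\Gamma(1))=3$.
\end{proof}

\begin{Corollary}
If $2\le r\le(4-2\sqrt3)\,c$ then $\M^f(r,c)$ and $\M(r,c)$ are reducible. For
$r\ge4$ so is $\M^{lf}(r,c)$.
\end{Corollary}

\begin{proof}
Lemma \ref{jump} gives a component of dimension $4rc$. The assumption implies
$c^2+2rc+r^2/4\ge4rc$. So Proposition \ref{planar}, with
$a=\max(2,\lceil r/2\rceil)$, gives a family of larger dimension.
\end{proof}

\begin{Remark}\label{conj}
The results above suggest that for $1\le r\le c$ and $c\ge2$ one always has
$$\dim\M(r,c)=\max\{4rc,\ c^2+2rc+\lfloor r^2/4\rfloor+3\}.$$
The ratio $r/c=4-2\sqrt3$ would then be the asymptotic threshold for the expected
dimension. We have proved this formula only for $c\ge1200(r+1)$.
\end{Remark}

\end{document}
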